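\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tv}{\textsc{tv}}

\begin{document}

\title{Orthogonal series estimation of the dispersal density from unmatched point patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dispersal density of a cluster point process governs the positions of offspring relative to their parents. Often both generations are observed but the matching between them is not. In this paper we determine the minimax rate for estimating the density from such data, uniformly in the parent intensity, in every dimension and for every offspring distribution with finite variance. The rate is attained by orthogonal series estimators. The lower bound follows from a new inequality obtained by exchanging offspring between parents. In dimension one the results improve the rate of Hoffmann and Trabs (2023) by a power of the sample size on a range of scales. They also give the optimal accuracy, at every traffic level, in Brown's estimation problem for the infinite server queue with bounded service times.
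\end{abstract}

\section{Introduction}

Estimating a displacement distribution from two unmatched point patterns is a recurring problem in spatial statistics. The patterns may be trees and seedlings (Hoffmann and Trabs, 2023), particles in two successive images (Chertkov et al., 2010), or the arrivals and departures of an infinite server queue (Brown, 1970). When the points are sparse, the matching can essentially be read from the data. When they are crowded, it cannot, and the usual remedy is to smooth the lags between all pairs of points.

How much is lost in the crowded case has remained unclear. The most detailed study is that of Hoffmann and Trabs (2023), for Poisson offspring on the line. Their rate passes through four regimes as the dispersal scale varies. To our knowledge the optimal rate is not known in higher dimensions, nor for other offspring distributions. A basic obstacle is the likelihood. With one offspring per parent it is a permanent, and the simple lower bound obtained by revealing the matching is far too small when the points are crowded.

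In this paper we apply the idea of Jalilian, Guan and Waagepetersen (2019), who estimate a pair correlation function by expanding it in an orthogonal series and estimating each coefficient without bias by a sum over pairs of points. For unmatched patterns the expansion has a special advantage. After an edge correction, the variance that grows with the intensity is confined to the constant term of the series, and this term is known. We prove that the resulting estimator is minimax optimal for stationary patterns. For parents confined to a cube, a second series estimator based on a corner of the cube completes the picture. In dimension one, one of the four regimes of Hoffmann and Trabs disappears.

We assume that the parent intensity and the mean number of offspring are known and that the displacements are bounded. Our results concern rates, and we do not identify exact constants.

\section{Background}

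\subsection{Parent and offspring point processes}

The parents form a Poisson process $X$ with intensity $\lambda$ on a set $D\subseteq\RR^d$, $d\ge1$. Each parent has a random number $M$ of offspring, where $\mu=E(M)>0$ and $\mu_2=E(M^2)<\infty$. Each offspring is displaced from its parent by a vector with density $f$. All counts and displacements are independent, and $Y$ denotes the set of all offspring. The case $M=1$ describes moving particles and queues.

The unit of length is chosen so that $f$ vanishes outside $B=[-1/2,1/2]^d$. For $s,R>0$, let $\F$ be the class of such densities whose H\"older norm of order $s$ on $\RR^d$, which includes the supremum norm, is at most $R$. Let $W=[0,L]^d$ and put
\[ V=L^d,\qquad N=V\min(1,\lambda). \]
We consider two designs. In the \emph{open design}, $D=\RR^d$ and we observe $X\cap W$ and $Y\cap W$. In the \emph{closed design}, $D=W$ and we observe all of $X$ and $Y$. Parentage is never observed. Throughout, $L\ge8$, $N\ge1$, and $\|\cdot\|$ is the $L^2$ norm for Lebesgue measure. The letters $c$ and $C$ denote positive constants that do not depend on $\lambda$ or $L$.

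A family $a$ consists of a parent $x_a$ and its offspring $y\in a$. The families form a Poisson process $\Pi$ with an intensity measure $\nu$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\int\Big\{\sum_{y\in a}g(x_a,y)\Big\}^2\nu(\mathrm{d}a)\le\lambda\mu_2\int_D\int g(x,y)^2f(y-x)\dd y\dd x .
\end{equation}

We use two facts about Poisson processes with finite $\nu$ (Last and Penrose, 2017, Chapters 4 and 12). The first is the Mecke formula, where $\sum^{\neq}$ runs over ordered pairs of distinct families:
\begin{equation}\label{mecke}
E\sum_{a,b\in\Pi}^{\neq}H(a,b,\Pi)=\iint E\{H(a,b,\Pi\cup\{a,b\})\}\,\nu(\mathrm{d}a)\,\nu(\mathrm{d}b).
\end{equation}
The second is that for $h\in L^2(\nu\otimes\nu)$, with $h_1(a)=\int h(a,b)\nu(\mathrm{d}b)$ and $h_2(b)=\int h(a,b)\nu(\mathrm{d}a)$,
\begin{equation}\label{chaos}
\sum_{a,b\in\Pi}^{\neq}h(a,b)=\iint h\dd\nu\dd\nu+I_1(h_1+h_2)+I_2(h).
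\end{equation}
Here $I_1(g)=\sum_{a\in\Pi}g(a)-\int g\dd\nu$ has variance $\int g^2\dd\nu$. The term $I_2(h)$ has mean zero, is uncorrelated with every $I_1(g)$, and has variance at most $2\iint h^2\dd\nu\dd\nu$.

\subsection{Kernel estimation of the dispersal density}

The cross pair correlation function of $X$ and $Y$ is $1+f/\lambda$. Hence $f$ can be estimated by smoothing the lags $y-x$ and subtracting the contribution of unrelated pairs. Hoffmann and Trabs (2023) do this for $d=1$ and Poisson $M$ in the closed design, and combine it with a deconvolution estimator that uses the ends of the interval. They work with the sample size $n=\lambda V$ and the relative scale $\sigma=1/L$. Their pointwise root mean squared error is of order
\begin{equation}\label{ht}
\min\big\{(n^{-1}+\sigma)^{s/(2s+1)}+\sigma n^{1/2},\ (n\sigma)^{-s/(2s+3)}\big\},
\end{equation}
which they put forward as the optimal rate. We return to \eqref{ht} in Section~\ref{sec:scales}. Sansonnet (2014) studies wavelet thresholding for Poisson offspring on the line, with a centring of the pair sums similar to the one below. Her rates concern patterns that are not crowded.

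For $d=1$ and $M=1$, Brown (1970) gave a consistent estimator of the distribution function. Goldenshluger (2018) constructed estimators from counts of pairs and computed their mean squared errors. The lower bounds of Goldenshluger (2016), for discretely sampled queue lengths, are proved in an approximating Gaussian model. Also related is the broken sample problem of DeGroot and Goel (1980). Bai and Hsing (2005) and Jiao, Wu and Xu (2025) show, under regularity conditions, that a broken sample cannot be consistently distinguished from two independent samples. We need instead to compare two nearby models that are both far from independence.

\section{Orthogonal series estimation}

\subsection{The new estimator}

On $B$ we expand $f=\sum_{k\in\mathbb{Z}^d}\theta_ke_k$, where $e_k(z)=\exp(2\pi\mathrm{i}\,k\cdot z)$. Since $f$ is a density, $\theta_0=1$. Let $W_0\subseteq[1,L-1]^d$ be a cube with side at least $L/4$. For a bounded function $\varphi$ that vanishes outside $B$ and has integral zero, define
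\begin{equation}\label{T}
T(\varphi)=\frac{1}{\lambda\mu|W_0|}\sum_{y\in Y}\Big\{\sum_{x\in X\cap W_0}\varphi(y-x)-\lambda\int_{W_0}\varphi(y-x)\dd x\Big\}.
\end{equation}
Only offspring in $W_0+B\subseteq W$ contribute, and their parents lie in $W$. So $T(\varphi)$ is observable and has the same distribution in both designs. The subtracted integral is an edge correction of the type used by Landy and Szalay (1993).

For $k\ne0$ we estimate $\theta_k$ by $\hat\theta_k=T(\bar e_k1_B)$. Given a smoothing scheme $\{b_k\}$, the estimator of $f$ is
\begin{equation}\label{fhat}
\hat f(z)=1+\sum_{k\ne0}b_k\hat\theta_ke_k(z),\qquad z\in B.
\end{equation}

\subsection{Mean and variance of the coefficient estimators}

\begin{lemma}\label{lem:var}
For every density $f$ on $B$ and every real $\varphi$ as above, $E\{T(\varphi)\}=\int\varphi f$ and
\[ \var\{T(\varphi)\}\le\frac{\mu_2}{\mu^2|W_0|}\Big(\frac1\lambda\int\varphi^2f+2\|\varphi\|^2\Big). \]
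In particular, $\var\{T(\varphi)\}\le C\|\varphi\|^2/N$ if $f\le R$.
\end{lemma}

\noindent\emph{Proof.} We may take $D=W$. Let $h(a,b)=1_{W_0}(x_a)\sum_{y\in b}\varphi(y-x_a)$. The offspring intensity equals $\lambda\mu$ on $W_0+B$, so $h_1(a)=1_{W_0}(x_a)\lambda\mu\int\varphi=0$. Hence also $\iint h\dd\nu\dd\nu=0$. The terms subtracted in \eqref{T} add up to $\sum_{b\in\Pi}h_2(b)=I_1(h_2)$. Thus \eqref{chaos} gives
\[ \lambda\mu|W_0|\,T(\varphi)=\sum_{a\in\Pi}h(a,a)+I_2(h). \]
The first term has mean $\lambda\mu|W_0|\int\varphi f$ and, by \eqref{cs}, variance at most $\lambda\mu_2|W_0|\int\varphi^2f$. Applying \eqref{cs} to $b$ for fixed $a$ gives $\iint h^2\dd\nu\dd\nu\le\lambda^2\mu_2|W_0|\,\|\varphi\|^2$. The two terms are uncorrelated, and the result follows. \hfill$\square$

\medskip
For a kernel with non-zero integral, the term $I_1(h_1)$ does not vanish and contributes a variance of order $\lambda/V$. When $d=1$ this is $n\sigma^2$, the square of the term $\sigma n^{1/2}$ in \eqref{ht}. All non-constant basis functions have integral zero, so \eqref{fhat} is free of this term.

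\subsection{Mean squared error and smoothing schemes}\label{sec:mse}

Let $\beta$ be a smooth even function that equals one near the origin and vanishes outside $[-1,1]^d$. For $K\ge1$ take $b_k=\beta(k/K)$. Then $E\{\hat f(z)\}=\sum_kb_k\theta_ke_k(z)$ is the convolution of the periodic extension of $f$ with $K^d\check\beta(K\,\cdot)$, where $\check\beta$ is the inverse Fourier transform of $\beta$. The function $\check\beta$ decays rapidly, has integral one, and has vanishing moments of all positive orders. By Taylor's formula the bias is therefore at most $CK^{-s}$, uniformly in $z\in B$ and $f\in\F$.

Further, $\hat f(z)=1+T(\varphi_z)$ with $\varphi_z(u)=1_B(u)\sum_{k\ne0}b_ke_k(z-u)$, and $\|\varphi_z\|^2\le CK^d$. Lemma~\ref{lem:var} yields
\begin{equation}\label{up1}
\sup_{f\in\F}\,\sup_{z\in B}E\{\hat f(z)-f(z)\}^2\le C\big(K^{-2s}+K^d/N\big).
\end{equation}

\subsection{Expansion at a corner of the window}

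In the closed design the offspring intensity itself carries information, as Hoffmann and Trabs (2023) observed for $d=1$. On $(-1,1)^d$ it equals $\lambda\mu F$, where $F$ is the distribution function of $f$. Let $\partial=\partial_1\cdots\partial_d$, and let $\chi$ be smooth, equal to one on $B$, and compactly supported in $(-1,1)^d$. Integration by parts shows that
\[ \tilde\theta_k=\frac{(-1)^d}{\lambda\mu}\sum_{y\in Y}\partial(\chi\bar e_k)(y) \]
is unbiased for $\theta_k$. So $\tilde f=\sum_kb_k\tilde\theta_ke_k$ has the same bias as $\hat f$.

By \eqref{cs}, the variance of $\tilde f(z)$ is at most $\mu_2\|\partial(\chi p_z)\|^2/(\lambda\mu^2)$, where $p_z(u)=\sum_kb_ke_k(z-u)$. The product rule and Parseval's identity give $\|\partial(\chi p_z)\|^2\le CK^{3d}$. Hence
\begin{equation}\label{up2}
\sup_{f\in\F}\,\sup_{z\in B}E\{\tilde f(z)-f(z)\}^2\le C\big(K^{-2s}+K^{3d}/\lambda\big).
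\end{equation}

\section{Minimax optimality}

\subsection{Setting and main result}

Define
\begin{equation}\label{rate}
\rho=\begin{cases}N^{-2s/(2s+d)}&\text{in the open design},\\[2pt]
\min\big\{N^{-2s/(2s+d)},\ \lambda^{-2s/(2s+3d)}\big\}&\text{in the closed design}.\end{cases}
\end{equation}
To ensure that $\F$ is rich enough, we assume from now on that $R\ge R_0$ for a suitable $R_0=R_0(d,s)$. Infima below are over all estimators $\check f$, which may depend on $\lambda$ and on the distribution of $M$.

\begin{theorem}\label{thm:main}
Let $s>0$ and let $z_0$ be an interior point of $B$. In either design, for all $\lambda>0$ and $L\ge8$ with $N\ge1$,
\[ c\rho\le\inf_{\check f}\sup_{f\in\F}E\|\check f-f\|^2\le C\rho,\qquad
c\rho\le\inf_{\check f}\sup_{f\in\F}E\{\check f(z_0)-f(z_0)\}^2\le C\rho . \]
The constants depend only on $d,s,R,\mu,\mu_2$ and $z_0$.
\end{theorem}

The upper bounds follow from \eqref{up1} and \eqref{up2} with $K=\rho^{-1/(2s)}$. The lower bounds are proved in Section~S2 of the supplementary material, using the results of the next two subsections.

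If the matching were known, the sample size would be of order $\lambda V$. In the open design the loss of the matching thus replaces $\lambda V$ by $V\min(1,\lambda)$. Once there is about one parent per dispersal volume, further parents neither improve nor worsen the rate, whatever method is used.

\subsection{Information in unmatched patterns}

In this subsection $D$ is either $W$ or a flat torus with side at least 8. We write $P_f$ for the distribution of the complete unmatched patterns $(X,Y)$ and $\tv$ for total variation distance. Let $B_0\subseteq B$ be a cube and let $c_0>0$. We compare $f$ with $f+\psi$ by means of a function $\Phi(x,y;x',y')$ of two parent--offspring pairs, under the following conditions.

\begin{enumerate}
\item[E1] Both $f$ and $f+\psi$ are densities on $B$ and are at least $c_0$ on $B_0$. The function $\psi$ is bounded and vanishes outside $B_0$.
\item[E2] The function $\Phi$ is bounded and measurable. It vanishes unless $x,x'\in D$ and $y-x,\,y'-x'\in B_0$.
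\item[E3] Exchanging the offspring changes the sign: $\Phi(x,y';x',y)=-\Phi(x,y;x',y')$.
\end{enumerate}
For $x\in D$ put
\begin{gather*}
\Phi_1(x,y)=\iint\Phi(x,y;x',y')\dd x'\dd y',\qquad
\Phi_2(x,y)=\iint\Phi(x',y';x,y)\dd x'\dd y',\\
r(x,y)=\psi(y-x)-\Phi_1(x,y)-\Phi_2(x,y).
\end{gather*}
The following theorem is proved in Section~S1.

\begin{theorem}\label{thm:swap}
Under E1--E3,
\[ \tv(P_f,P_{f+\psi})^2\le\frac{\mu_2}{c_0}\,\lambda\|r\|^2+\frac{2\mu_2^2}{\mu^2c_0^2}\,\|\Phi\|^2 . \]
\end{theorem}

The choice $\Phi=0$ gives the bound for matched data. The point of the theorem is that the part of $\psi$ represented by $\Phi$ is not multiplied by $\lambda$. The use of antisymmetric functions to produce statistics with conditional mean zero comes from the method of exchangeable pairs (Stein, 1986).

\subsection{Application to the two designs}\label{sec:flow}

Choose $\delta>0$ so that $B_0=z_0+[-3\delta,3\delta]^d$ lies in the interior of $B$. Let $\kappa$ be a smooth even probability density supported in $[-\delta,\delta]^d$, and let $\omega=\kappa(\cdot-z_0)$. On a torus put $\kappa_D(x,x')=\kappa(x-x')$. For $D=W$ we take $\kappa(z)=\prod_i\kappa_1(z_i)$ with $\kappa_1$ an even density, and reflect at the boundary:
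\[ \kappa_D(x,x')=\prod_{i=1}^dq(x_i,x_i'),\qquad q(u,v)=\kappa_1(u-v)+\kappa_1(u+v)+\kappa_1(2L-u-v). \]
In both cases $\kappa_D$ is bounded and symmetric on $D\times D$, it integrates to one in each argument, and it vanishes if $|x-x'|_\infty>\delta$.

\begin{corollary}\label{cor:tv}
Let $\xi$ be bounded, supported in $z_0+[-2\delta,2\delta]^d$, and have integral zero. Suppose that E1 holds with $\psi=\xi-\kappa*\xi$, and let $\Delta$ be the total variation distance between the distributions of the data under $f$ and $f+\psi$. In the open design, and in the closed design with $\lambda<1$, we have $\Delta^2\le CN\|\xi\|^2$. In the closed design with $\lambda\ge1$, we have $\Delta^2\le C(N\|\xi\|^2+\lambda\|r\|^2)$, where
\begin{equation}\label{rem}
r(x,y)=\int_W\kappa_D(u,x)\xi(y-u)\dd u-(\kappa*\xi)(y-x),\qquad x\in W.
\end{equation}
\end{corollary}

\noindent\emph{Proof.} The data of the open design have the same distribution as the restrictions to $W$ of the patterns on the torus $[-1,L+1)^d$. It therefore suffices to bound the distance on this torus, whose volume is at most $CV$.

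If $\lambda<1$, take $\Phi=0$ and use $\|\psi\|\le2\|\xi\|$. If $\lambda\ge1$, take for $x,x'\in D$
\[ \Phi(x,y;x',y')=\kappa_D(x,x')\big\{\xi(y-x)\omega(y'-x')-\xi(y'-x)\omega(y-x')\big\}. \]
Condition E3 is immediate, E2 follows from the supports of $\kappa_D$, $\xi$ and $\omega$, and $\|\Phi\|^2\le CV\|\xi\|^2$. Since $\int\xi=0$ and $\int\omega=1$,
\[ \Phi_1(x,y)=\xi(y-x),\qquad\Phi_2(x,y)=-\int_D\kappa_D(u,x)\xi(y-u)\dd u . \]
So $r=0$ on the torus, while $r$ is given by \eqref{rem} for $D=W$. Now apply Theorem~\ref{thm:swap}. \hfill$\square$

\section{Tuning the smoothing scheme}

Jalilian, Guan and Waagepetersen (2019) select the cut-off by minimizing an estimate of the mean integrated squared error, in which a squared coefficient is estimated from distinct pairs of points. We use pairs from separate parts of the window for the same purpose.

Let $T$ and $T'$ be the statistics \eqref{T} for $W_0=[1,L/2-1]^d$ and $W_0=[L/2+1,L-1]^d$, with coefficient estimators $\hat\theta_k$ and $\hat\theta_k'$. They depend on families with parents in $[0,L/2]^d$ and $[L/2,L]^d$ respectively, so they are independent. Put $\hat f_K=1+\sum_{0<|k|_\infty\le K}\hat\theta_ke_k$. Let $\hat K$ minimize
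\[ \hat I(K)=\sum_{0<|k|_\infty\le K}\big\{|\hat\theta_k|^2-2\,\mathrm{Re}\big(\hat\theta_k\overline{\hat\theta_k'}\big)\big\} \]
over $\mathcal{K}=\{1,2,4,\ldots\}\cap[1,N]$.

\begin{theorem}\label{thm:adapt}
If $f\le R$, then
\[ E\|\hat f_{\hat K}-f\|^2\le C\min_{K\in\mathcal{K}}\Big(\frac{K^d}{N}+\sum_{|k|_\infty>K}|\theta_k|^2\Big)+\frac{C\log(2N)}{N}. \]
In the open design, $\hat f_{\hat K}$ thus attains the integrated minimax rate for all $s>0$ simultaneously.
\end{theorem}

\noindent\emph{Proof.} With $g_K=(\hat f_K-1)1_B$ we have
\[ \hat I(K)=\|g_K\|^2-2T'(g_K)=\|\hat f_K-f\|^2-\|f-1_B\|^2-2\Big\{T'(g_K)-\int g_Kf\Big\}. \]
Fix $K\in\mathcal{K}$. For $J\in\mathcal{K}$ let $u_J=(g_J-g_K)/\|g_J-g_K\|$, with $0/0=0$, and put $Z=\max_J|T'(u_J)-\int u_Jf|$. Conditioning on the first part of the window and using Lemma~\ref{lem:var} gives $E(Z^2)\le C\log(2N)/N$.

The inequality $\hat I(\hat K)\le\hat I(K)$ implies
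\[ \|\hat f_{\hat K}-f\|^2-\|\hat f_K-f\|^2\le2Z\big(\|\hat f_{\hat K}-f\|+\|\hat f_K-f\|\big), \]
so that $\|\hat f_{\hat K}-f\|\le\|\hat f_K-f\|+2Z$. The first claim follows from Lemma~\ref{lem:var} and Parseval's identity. For $f\in\F$, the bias bound in Section~\ref{sec:mse} gives $\sum_{|k|_\infty>K}|\theta_k|^2\le CK^{-2s}$, which proves the second claim. \hfill$\square$

\medskip
We do not treat adaptive tuning of the corner estimator $\tilde f$.

\section{Applications}

\subsection{Dispersal across scales}\label{sec:scales}

Rescale the closed design to the unit cube, with $n=\lambda V$ expected parents and dispersal scale $\sigma=1/L$. By Theorem~\ref{thm:main}, the minimax root mean squared error is of order
\begin{equation}\label{new}
\min\big\{(n^{-1}+\sigma^d)^{s/(2s+d)},\ (n\sigma^d)^{-s/(2s+3d)}\big\}.
\end{equation}
There are three regimes. The least favourable scale is $\sigma^d=n^{-(2s+d)/(4s+4d)}$, where the error is of order $n^{-s/(4s+4d)}$.

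For $d=1$, \eqref{new} is of smaller order than \eqref{ht} whenever
\[ n^{-(2s+1)/(2s+2)}\ll\sigma\ll n^{-(2s+1)/(4s+4)}. \]
The worst error over all scales falls from $n^{-s/(6s+6)}$ to $n^{-s/(4s+4)}$. So the least favourable intermediate scale discovered by Hoffmann and Trabs (2023) does exist, but it lies elsewhere, and \eqref{ht} is not the minimax rate in this range.

The improvement rests on Lemma~\ref{lem:var} alone and needs smoothness only near $z_0$. Indeed, let $w$ be a bounded, compactly supported kernel of order at least $s$, and take $\varphi(u)=h^{-1}w\{(u-z_0)/h\}-1_B(u)$ for small $h$. Then $1+T(\varphi)$ has bias $O(h^s)$ for $f(z_0)$ and variance $O\{(n^{-1}+\sigma)/h\}$.

\subsection{Isotropic dispersal and the infinite server queue}

Dispersal in the plane is often modelled as isotropic. The dimension then drops out of the exponent.

\begin{corollary}\label{cor:iso}
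In the open design, the minimax mean integrated squared error over the rotation invariant densities in $\F$ is of order $N^{-2s/(2s+1)}$.
\end{corollary}

Consider finally a stationary $M/G/\infty$ queue with arrival rate $\lambda$ and service times in $[0,1]$ having a density. The arrival and departure epochs are recorded on $[0,L]$ without the identities of the customers. After shifting the departures by $1/2$, the data lie between two open designs with $d=M=1$ and window lengths $L-1/2$ and $L+1/2$.

\begin{corollary}\label{cor:queue}
Let $L\ge9$, $\lambda L\ge2$ and $0<t<1$. Uniformly in $\lambda$, the minimax mean squared error for the service time distribution function at $t$ is of order $\{L\min(1,\lambda)\}^{-1}$. For a service time density whose shift by $1/2$ is in $\F$, the minimax mean squared error at $t$ is of order $\{L\min(1,\lambda)\}^{-2s/(2s+1)}$.
\end{corollary}

Both corollaries are proved in Section~S3. The lower bounds in Corollary~\ref{cor:queue} apply equally to any larger class of service distributions, including unbounded ones.

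\section*{Supplementary material}

\subsection*{S1\quad Proof of Theorem~\ref{thm:swap}}

For $0\le t\le1$ let $f_t=f+t\psi$, which is a density and is at least $c_0$ on $B_0$. Let $G$ be a measurable function of $(X,Y)$ with values in $[0,1]$. Given the parents and the family sizes, the expectation of $G$ under $f_t$ is a polynomial in $t$. Its derivative is the conditional expectation of $GS$, where
\[ S=\sum_{a\in\Pi}\sum_{y\in a}\frac{\psi(y-x_a)}{f_t(y-x_a)} \]
and ratios with zero numerator are read as zero. Since $|S|$ is at most a constant times the total number of offspring, dominated convergence gives
\begin{equation}\label{deriv}
\frac{\mathrm{d}}{\mathrm{d}t}E_t(G)=E_t(GS).
\end{equation}

Fix $t$, let $\nu$ be the intensity measure under $f_t$, and define
\[ H(a,b)=\sum_{y\in a}\sum_{y'\in b}\frac{\Phi(x_a,y;x_b,y')}{f_t(y-x_a)f_t(y'-x_b)},\qquad U=\sum_{a,b\in\Pi}^{\neq}H(a,b). \]
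By E2 and two applications of \eqref{cs},
\begin{equation}\label{Hbound}
\iint H^2\dd\nu\dd\nu\le(\lambda\mu_2)^2c_0^{-2}\|\Phi\|^2 .
\end{equation}

We claim that $E_t(GU)=0$. Apply \eqref{mecke}, and fix the two parents $x,x'$, the two family sizes, the indices of the two selected offspring, and the positions of all their siblings. The densities of the selected offspring cancel the denominator of $H$. What remains is
\[ \iint\Phi(x,y;x',y')\,\Gamma(y,y')\dd y\dd y', \]
where $\Gamma(y,y')$ is the expectation of $G$ after the two families have been added to $\Pi$. The unmatched patterns do not change when $y$ and $y'$ are exchanged, so $\Gamma$ is symmetric. By E3 the integral vanishes, which proves the claim.

Next we decompose $U$ by \eqref{chaos}. Integrating out one family gives
\[ H_j(a)=\lambda\mu\sum_{y\in a}\frac{\Phi_j(x_a,y)}{f_t(y-x_a)},\qquad j=1,2, \]
and $\iint H\dd\nu\dd\nu=(\lambda\mu)^2\int\Phi=0$ by E3. Moreover $E_t(S)=0$ because $\int\psi=0$. Therefore
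\[ S-\frac{U}{\lambda\mu}=I_1(g)-\frac{I_2(H)}{\lambda\mu},\qquad g(a)=\sum_{y\in a}\frac{r(x_a,y)}{f_t(y-x_a)}. \]
The function $r$ vanishes unless $y-x\in B_0$. By \eqref{cs} and \eqref{Hbound},
\[ E_t\Big(S-\frac{U}{\lambda\mu}\Big)^2\le\frac{\mu_2}{c_0}\lambda\|r\|^2+\frac{2\mu_2^2}{\mu^2c_0^2}\|\Phi\|^2 . \]
By the claim, the right side of \eqref{deriv} equals $E_t[G\{S-U/(\lambda\mu)\}]$. Its absolute value is thus at most the square root of the last bound. Integrating over $t$ and taking the supremum over $G$ completes the proof.

\subsection*{S2\quad Proof of the lower bounds in Theorem~\ref{thm:main}}

\emph{The hypotheses.} Fix a smooth density $f_0$ that is supported in $B$ and positive in its interior. Let $R_0$ be at least twice its H\"older norm, and let $2c_0=\min_{B_0}f_0$. We use the notation of Section~\ref{sec:flow}.

Fix an integer $m\ge s+1$ and a smooth $\zeta$ supported in $[-1,1]$ such that $\eta=\zeta^{(m)}$ satisfies $\eta(0)=1$. Put $K=K_0\rho^{-1/(2s)}$, where $K_0\ge1/\delta$ is a large constant. Then
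\begin{equation}\label{Kineq}
N\le K^{2s+d},\qquad\text{and in the closed design also}\quad\lambda\le K^{2s+3d}.
\end{equation}
Let $v_1=z_0,v_2,\ldots,v_J$ be the points of $z_0+(2/K)\mathbb{Z}^d$ in $z_0+[-\delta,\delta]^d$, so that $J\ge cK^d$. Define
\[ \xi_j(z)=\prod_{i=1}^d\eta\{K(z_i-v_{j,i})\},\qquad\psi_j=\xi_j-\kappa*\xi_j . \]
The $\xi_j$ have integral zero, their supports have disjoint interiors and lie in $z_0+[-2\delta,2\delta]^d$, and $\|\xi_j\|^2=\|\eta\|^{2d}K^{-d}$. For a small constant $\alpha>0$ put
\[ \varepsilon=\alpha K^{-s},\qquad f_\tau=f_0+\varepsilon\sum_{j=1}^J\tau_j\psi_j,\qquad\tau\in\{0,1\}^J . \]
The sum $\sum_j\tau_j\xi_j$ has supremum norm at most $C$ and H\"older norm at most $CK^s$. Convolution with $\kappa$ increases neither norm. Hence for small $\alpha$ every $f_\tau$ belongs to $\F$ and is at least $c_0$ on $B_0$.

\medskip\noindent
\emph{Separation.} Since $\eta$ is the derivative of a function supported in $[-1,1]$, each linear combination $g$ of the $\xi_j$ can be written as $K^{-1}\partial_1\tilde g$ with $\|\tilde g\|\le C\|g\|$. Thus $\|\kappa*g\|=K^{-1}\|(\partial_1\kappa)*\tilde g\|\le\|g\|/2$ for large $K_0$. It follows that
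\begin{equation}\label{sep}
\|f_\tau-f_{\tau'}\|^2\ge c\,\varepsilon^2K^{-d}\sum_j|\tau_j-\tau_j'| .
\end{equation}
Also $\|\kappa*\xi_1\|_\infty\le CK^{-d}$, so $\psi_1(z_0)\ge1/2$ for large $K_0$.

\medskip\noindent
\emph{The boundary remainder.} Consider the closed design with $\lambda\ge1$, and let $r_j$ be \eqref{rem} with $\xi=\xi_j$. Each of the two terms in \eqref{rem} is a product over the coordinates. For $x\in[0,L]$, $y\in\RR$ and $v$ the relevant coordinate of $v_j$, the factors are respectively
\[ A(x,y)=\int_0^Lq(u,x)\eta\{K(y-u-v)\}\dd u,\qquad A'(x,y)=\int_\RR\kappa_1(u-x)\eta\{K(y-u-v)\}\dd u . \]
Both vanish unless $|y-x|\le1$, and both are bounded by $C/K$.

Integrating by parts $m$ times gives $|A'|\le CK^{-m-1}$ everywhere. It gives the same bound for $A$ unless $y-v$ is within $1/K$ of $0$ or $L$. The exceptional pairs $(x,y)$ with $|y-x|\le1$ form a set of area at most $8/K$. Consequently
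\[ \|A\|^2+\|A'\|^2\le C\big(LK^{-2m-2}+K^{-3}\big). \]
Here $N=L^d$, so \eqref{Kineq} gives $L\le K^{2s+1}\le K^{2m-1}$. The last bound is therefore at most $CK^{-3}$, and $\|r_j\|^2\le CK^{-3d}$.

\medskip\noindent
\emph{Conclusion.} Suppose that $\tau$ and $\tau'$ differ only in coordinate $j$. Apply Corollary~\ref{cor:tv} with $\xi=\varepsilon\xi_j$. The corresponding distributions of the data satisfy
\[ \Delta^2\le C\alpha^2\big(NK^{-2s-d}+\lambda K^{-2s-3d}\big), \]
where the second term is needed only in the closed design. By \eqref{Kineq}, $\Delta\le1/2$ for small $\alpha$.

Assouad's lemma (Tsybakov, 2009, Theorem 2.12) now shows that every estimator $\hat\tau$ satisfies $\max_\tau E_\tau\sum_j|\hat\tau_j-\tau_j|\ge J/4$. Given $\check f$, let $\hat\tau$ minimize $\|\check f-f_{\hat\tau}\|$, so that $\|f_{\hat\tau}-f_\tau\|\le2\|\check f-f_\tau\|$. Then \eqref{sep} gives
\[ \max_\tau E_\tau\|\check f-f_\tau\|^2\ge c\,\varepsilon^2K^{-d}J\ge c\rho . \]

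For the pointwise loss, the densities $f_0$ and $f_0+\varepsilon\psi_1$ differ by at least $\varepsilon/2$ at $z_0$ and have $\Delta\le1/2$. Every test between them has error probabilities summing to at least $1/2$. Hence one of the two mean squared errors is at least $c\,\varepsilon^2\ge c\rho$.

\subsection*{S3\quad Proofs of Corollaries~\ref{cor:iso} and~\ref{cor:queue}}

\emph{Corollary~\ref{cor:iso}.} An isotropic $f\in\F$ is supported in the ball of radius $1/2$. Orthonormalize $1,|z|^2,\ldots,|z|^{2K}$ on this ball, in this order. The first coefficient of $f$ is known. The other $K$ basis functions have integral zero, so $T$ estimates their coefficients without bias and with total variance at most $CK/N$.

By Jackson's theorem, some polynomial of degree at most $2K$ approximates $f$ uniformly on $B$ within $CK^{-s}$. Averaging it over the orthogonal group gives an approximation on the ball from the span of our basis. The risk is thus at most $C(K^{-2s}+K/N)$, and we take $K=\lceil N^{1/(2s+1)}\rceil$.

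For the lower bound, let $z_0=0$, let $f_0$ and $\kappa$ be smooth and isotropic, and choose $\delta$ so that $f_0>0$ on $B_0$. We enlarge $R_0$ if necessary. Put $K=K_0N^{1/(2s+1)}$. Choose $J\ge cK$ radii $v_j\in[\delta,3\delta/2]$ with spacing $2/K$, and let
\[ \xi_j=K^{-2}\nabla^2\zeta_j,\qquad\zeta_j(z)=\zeta\{K(|z|-v_j)\}. \]
For large $K_0$, the $\xi_j$ are isotropic, have integral zero and essentially disjoint supports in $[-2\delta,2\delta]^d$, and both $\|\xi_j\|^2$ and $\|\zeta_j\|^2$ are of order $1/K$.

Define $f_\tau$ as in Section~S2. These densities are isotropic and belong to $\F$ for small $\alpha$. Moving the Laplacian onto $\kappa$ gives $\|\kappa*g\|\le CK^{-2}\|g\|$ on the span of the $\xi_j$. So \eqref{sep} holds with $K^{-1}$ in place of $K^{-d}$. For neighbouring hypotheses Corollary~\ref{cor:tv} gives $\Delta^2\le C\alpha^2NK^{-2s-1}\le C\alpha^2$. Assouad's lemma then yields the lower bound $cK^{-2s}$.

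\medskip\noindent
\emph{Corollary~\ref{cor:queue}.} The statement about the density is Theorem~\ref{thm:main}. For the distribution function put $z_0=t-1/2$ and $\varphi=1_{[-1/2,z_0]}-t1_B$. Since $|\varphi|\le1$, Lemma~\ref{lem:var} shows that $t+T(\varphi)$ is unbiased and has variance at most $C/N$.

For the lower bound, let $\gamma\ge0$ be smooth and supported in $[z_0-2\delta,z_0+2\delta]$, with a unique maximum at $z_0$. Take $\xi=\alpha N^{-1/2}\gamma'$ and $\psi=\xi-\kappa*\xi$. For small $\alpha$, E1 holds with $f=f_0$, and Corollary~\ref{cor:tv} gives $\Delta\le1/2$. The two distribution functions differ at $z_0$ by
\[ \alpha N^{-1/2}\{\gamma(z_0)-(\kappa*\gamma)(z_0)\}\ge cN^{-1/2}. \]
The two-point argument at the end of Section~S2 gives the lower bound $c/N$.

\end{document}
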